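\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\def\bdd{{\rm bdd}}
\def\nr{{\rm nr}}
\def\Hom{{\rm Hom}}
\def\Irr{{\rm Irr}}
\def\Gal{{\rm Gal}}
\def\Lie{{\rm Lie}}
\def\Fr{{\rm Frob}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\cS{{\mathcal S}}
\def\bW{{\mathbf W}}

\begin{document}

\title[Extending a tempered Langlands correspondence]{Extending a tempered local Langlands \\
correspondence along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
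Let $G$ be a reductive $p$-adic group. By a theorem of Aubert, Baum, Plymen and Solleveld,
an injective local Langlands correspondence for the tempered representations of $G$ extends
canonically to all irreducible smooth representations, provided that it respects unramified
twists. We give a short proof of this theorem.

The point is that no information is lost, for representations or for enhanced parameters,
when the real exponent $\lambda$ is replaced by $it\lambda$ with $t>0$ small. The proof needs
no R-groups, intertwining operators or algebraic families.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $G$ is the group of rational points of a connected reductive group over a
non-archimedean local field $F$. In its refined form \cite{Vog,Art}, the local Langlands
correspondence (LLC) is a conjectural injection
\[
\Irr (G) \to \Phi^e (G)
\]
from the irreducible smooth representations of $G$ to the conjugacy classes of enhanced
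Langlands parameters. These are pairs $(\phi,\rho)$, with $\phi$ a Langlands parameter and
$\rho$ an irreducible representation of a finite group $\cS_\phi$. The set $\Irr^t (G)$ of
tempered representations should go to the set $\Phi^e_\bdd (G)$ of classes with $\phi$ bounded.
Harmonic analysis tends to deliver this tempered part first, and one then has to recover the rest.

The customary way is to match the Langlands classification of representations with its
counterpart for parameters. That counterpart is sketched in \cite{Art}, is implicit in
\cite{Hei}, and was established by Silberger and Zink \cite{SiZi}; see \cite{Tai,BMO,LoRa}
for recent accounts. This method takes as input a tempered LLC for every Levi subgroup of $G$.
Aubert, Baum, Plymen and Solleveld \cite[Theorem 4.2]{ABPS} showed that a tempered LLC for
$G$ alone is enough, if it respects unramified twists. Our purpose is to give a short proof
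of their result.
\\[2mm]
\textbf{Theorem \ref{thm:main}.}
\emph{Every injection $\Irr^t (G) \to \Phi^e_\bdd (G)$ that respects the well-defined unitary
unramified twists has a canonical extension to an injection $\Irr (G) \to \Phi^e (G)$
that respects all well-defined unramified twists.} \\[-1mm]

The proof in \cite{ABPS} generalizes the theory of R-groups to non-tempered representations,
cuts both $\Irr (G)$ and $\Phi^e (G)$ into algebraic families, and complexifies the
correspondence one family at a time. We replace all this by one curve for each representation.
If $\Pi$ is the Langlands quotient of $I_Q^G (\tau \otimes \chi_\lambda)$, with $\tau$
tempered and $\lambda$ real, we put
\[
\Pi (t) = I_Q^G (\tau \otimes \chi_{it\lambda}) .
\]
For small $t>0$ this representation is irreducible and tempered, and the germ of the curve
$t \mapsto \Pi (t)$ determines $\Pi$. That follows from a comparison of central characters
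(Section \ref{sec:curves}). The curve consists of twists of $\Pi$ (Section \ref{sec:twist}),
so the tempered LLC sends it to a curve of the form $(\phi \hat\chi_{it\lambda},\rho)$. We assign
to $\Pi$ the parameter $(\phi \hat\chi_\lambda,\rho)$. Passing from $it\lambda$ to $\lambda$
does not affect conjugacy, because the two images of Frobenius are polynomials in each other
(Section \ref{sec:Lpar}). A single chain of equivalences then shows that the assignment is
well-defined and injective (Section \ref{sec:LLC}).

Apart from generalities, we quote only the Langlands classification of representations, the
geometric lemma, and the basic relation between temperedness and parabolic induction. No
result of \cite{ABPS} or \cite{SiZi} enters the proof. The notions ``well-defined twist'' and
``canonical isomorphism'' are somewhat informal in \cite{ABPS}. We spell them out in
Definition \ref{defn:twist} and in condition (C) of Section \ref{sec:LLC}, and we explain
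there why this adds nothing to the hypotheses.

Several of the ideas are borrowed. Raising the absolute value of a character to a complex
power occurs in the proof of \cite[Theorem 4.1]{ABPS}, where it serves to check a map that
has already been built from families. Here it is the whole construction. Proposition
\ref{prop:curve} is a variant of Bruhat's irreducibility argument \cite[\S 6.6]{Cas}. Related
statements on generic irreducibility and inequivalence are in \cite[Th\'eor\`eme 3.2]{Sau} and
\cite{DHS}. Behind Proposition \ref{prop:par} lies the polar decomposition of Frobenius, as in
\cite{Hei,SiZi}, and the interpolation is the one familiar from the Jordan decomposition.

\section{Curves of tempered representations}
\label{sec:curves}

Fix a maximal split torus $A_0$ of $G$, with centralizer $M_0$ and Weyl group $W$, and a
minimal parabolic subgroup containing $M_0$. Our Levi subgroups will contain $M_0$, which is
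no restriction up to conjugacy. For a Levi subgroup $M$, let $A_M$ be the maximal split torus
in its centre, $W_M \subset W$ its Weyl group and $X^* (M)$ its group of $F$-rational
characters. Put $\mf a_M^* = X^* (M) \otimes \R$. This is a subspace of
$\mf a_0^* = \mf a_{M_0}^*$, on which we fix a $W$-invariant inner product.

An element $\mu = \sum_j x_j \otimes s_j$ of $\mf a_{M,\C}^* = X^* (M) \otimes \C$ gives an
unramified character
\[
\chi_\mu (m) = \prod\nolimits_j |x_j (m)|^{s_j}
\]
of $M$. The map $\mu \mapsto \chi_\mu$ is the universal covering of the group $X_\nr (M)$ of
unramified characters, and $\chi_\mu$ is unitary if and only if $\mu \in i \mf a_M^*$.
For a representation $\sigma$ of $M$ we abbreviate $\sigma_\mu = \sigma \otimes \chi_\mu$.

Restriction of characters to $A_M$ corresponds to the orthogonal projection
$\mf a_0^* \to \mf a_M^*$. Hence, if $\kappa \in \mf a_0^*$ is not orthogonal to $\mf a_M^*$,
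the positive number $\chi_\kappa (a)$ differs from 1 for some $a \in A_M$. Evaluating at $a$,
we see that for such $\kappa$ and any character $\xi$ of $A_M$
\begin{equation}\label{eq:discrete}
\{ z \in \C : \chi_{z\kappa} |_{A_M} = \xi \} \text{ is closed and discrete, and lies in }
i\R \text{ if } \xi \text{ is unitary.}
\end{equation}

For $\lambda \in \mf a_0^*$, let $Q_\lambda \supset M_0$ be the parabolic subgroup whose roots
are the $\alpha$ with $\langle \alpha,\lambda \rangle \geq 0$, and let $L_\lambda$ be its Levi
factor. Then $\lambda \in \mf a_{L_\lambda}^*$, and $W_{L_\lambda}$ is the stabilizer of
$\lambda$ in $W$. If $\lambda$ is dominant, $Q_\lambda$ is standard.

Let $I_Q^G$ be normalized parabolic induction and $r_Q^G$ its left adjoint, the normalized
Jacquet functor. Both are exact and preserve finite length, and $I_Q^G$ preserves unitarity.
We will use the following classical results.
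\begin{itemize}
\item \emph{Langlands classification} \cite[Theorem 3.5]{Kon}, \cite[\S VII.4]{Ren}.
For $\lambda \in \mf a_0^*$ and $\tau \in \Irr^t (L_\lambda)$, the standard module
$I_{Q_\lambda}^G (\tau_\lambda)$ has a unique irreducible quotient $J(\lambda,\tau)$. This
gives a bijection from the $W$-orbits of pairs $(\lambda,\tau)$ to $\Irr (G)$.
\item \emph{Tempered representations} \cite[Lemme III.2.3 and Proposition III.4.1]{Wal}.
Parabolic induction preserves temperedness. Every irreducible tempered representation is a
summand of one that is parabolically induced from an irreducible unitary representation,
square-integrable modulo centre. In particular it is unitary.
\item \emph{Geometric lemma} \cite[2.12]{BeZe}. Let $Q,Q'$ be standard parabolic subgroups with
Levi factors $L,L'$. Then $r_{Q'}^G I_Q^G (\sigma)$ has a filtration with subquotients
\[
I_{L' \cap w Q w^{-1}}^{L'} \big( w \cdot r^L_{L \cap w^{-1} Q' w} (\sigma) \big) ,
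\]
where $w$ runs through the shortest representatives for $W_{L'} \backslash W / W_L$.
\end{itemize}

For $\Pi = J(\lambda,\tau)$ and $t > 0$ we define
\[
\Pi (t) = I_{Q_\lambda}^G (\tau_{it\lambda}) .
\]
Up to isomorphism this depends only on $\Pi$ and $t$. If $\Pi$ is tempered, then $\lambda = 0$
and $\Pi (t) = \Pi$. The words \emph{for small $t$} will mean: for all $t$ in an interval
$(0,\epsilon)$, where $\epsilon > 0$ may depend on the data at hand.

\begin{prop}\label{prop:curve}
Let $\Pi, \Pi' \in \Irr (G)$. For small $t$:
\enuma{
\item $\Pi (t)$ is irreducible and tempered;
\item $\Pi (t) \cong \Pi' (t)$ if and only if $\Pi \cong \Pi'$.
}
\end{prop}
\begin{proof}
The representations $\Pi (t)$ and $\Pi' (t)$ are tempered, unitary and of finite length, hence
semisimple. So it suffices to show that, for small $t$,
\[
d(t) = \dim \Hom_G (\Pi (t), \Pi' (t))
\]
is at most 1, and is 0 unless $\Pi \cong \Pi'$. Write $\Pi = J(\lambda,\tau)$ and
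$\Pi' = J(\lambda',\tau')$ with $\lambda,\lambda'$ dominant. Let $Q,Q'$ and $L,L'$ be the
associated parabolic and Levi subgroups. By semisimplicity $d(t)$ is symmetric in $\Pi$ and
$\Pi'$, so we may assume that $\| \lambda \| \leq \| \lambda' \|$.

Adjunction and the geometric lemma give
\[
d(t) \leq \sum\nolimits_w \dim \Hom_{L'} \big( V_w (t), \tau'_{it\lambda'} \big) ,
\]
where
\[
V_w (t) = I_{L' \cap w Q w^{-1}}^{L'} \big( \sigma_w \otimes \chi_{it w\lambda} \big) , \qquad
\sigma_w = w \cdot r^L_{L \cap w^{-1} Q' w} (\tau) .
\]
The torus $A_{L'}$ is central in $L'$. On the irreducible subquotients of $V_w (t)$ it acts by
characters $\xi \chi_{itw\lambda}$, where $\xi$ is one of the finitely many characters of $A_{L'}$
that occur in $\sigma_w$. On $\tau'_{it\lambda'}$ it acts by $\zeta \chi_{it\lambda'}$, where
$\zeta$ is the central character of $\tau'$. Thus the term of $w$ vanishes unless
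\[
\chi_{it (w\lambda - \lambda')} = \zeta \xi^{-1} \quad \text{on } A_{L'}, \text{ for some such } \xi .
\]
By \eqref{eq:discrete}, for small $t$ this requires that $w\lambda - \lambda'$ be orthogonal to
$\mf a_{L'}^*$, which contains $\lambda'$. In that case
\[
\| \lambda \|^2 = \| w\lambda \|^2 = \| \lambda' \|^2 + \| w\lambda - \lambda' \|^2 ,
\]
so $w \lambda = \lambda'$. As $\lambda$ and $\lambda'$ are dominant, it follows that
$\lambda = \lambda'$ and $w \in W_L = W_{L'}$. Then $w = 1$ and $V_w (t) = \tau_{it\lambda}$.

So for small $t$ we have $d(t) = 0$ if $\lambda \neq \lambda'$, and
$d(t) \leq \dim \Hom_L (\tau,\tau')$ if $\lambda = \lambda'$. Schur's lemma completes the proof.
\end{proof}

\section{Unramified twists of irreducible representations}
\label{sec:twist}

Let $\omega \in \Irr (M)$ be unitary and square-integrable modulo centre. Let
$\mu = i\eta + \lambda$ with $\eta,\lambda \in \mf a_M^*$, so that $M \subset L_\lambda$.
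As in \cite[\S 1]{ABPS}, we denote by $\Irr_{M,\omega_\mu}(G)$ the set of all $J(\lambda,\tau)$,
where $\tau$ is an irreducible summand of a representation of $L_\lambda$ parabolically induced
from $\omega_{i\eta}$. By the first two results quoted above, every irreducible representation
of $G$ lies in such a set.

To twist a member of $\Irr_{M,\omega}(G)$ by an unramified character of $M$, one follows it
continuously through these sets. For $\Pi \in \Irr (G)$, let $\Theta_\Pi$ be the character of
the standard module of $\Pi$.

\begin{defn}\label{defn:twist}
A twisting path for $(M,\omega)$ consists of a path $(\mu_s)_{s \in [0,1]}$ in
$\mf a_{M,\C}^*$ and representations $\pi_s \in \Irr_{M,\omega_{\mu_s}}(G)$, such that:
\begin{enumerate}[\textup{(}i\textup{)}]
\item the stabilizer of $\omega_{\mu_s}$ in $N_G (M) / M$ does not depend on $s$;
\item $s \mapsto \Theta_{\pi_s}(f)$ is continuous for every $f \in C_c^\infty (G)$.
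\end{enumerate}
If $\mu_0 = 0$, we say that the twist $\pi_0 \otimes \chi_{\mu_1}$ is well-defined, and equal
to $\pi_1$.
\end{defn}

Paths in $X_\nr (M)$ lift to $\mf a_{M,\C}^*$, so working with $\mu$ instead of $\chi_\mu$ loses
nothing. We will not need that $\pi_1$ is independent of the path: statements about
$\pi \otimes \chi_\mu$ refer to the end point of any twisting path from $(0,\pi)$ with $\mu_1 = \mu$.

Let us check that these are the twists of \cite[\S 4]{ABPS}. There the well-defined twists of
$\pi$ are the members of the family through $\pi$ from \cite[\S 2]{ABPS}, and those families
lie over the connected sets on which the stabilizer in (i) is constant. Along a path in such a
set, the representations induced from $\omega_{\mu_s}$ are split into summands by continuously
varying intertwining operators. A family arises by following one summand and taking its
Langlands constituent $\pi_s$. The character of that summand is $\Theta_{\pi_s}$, so (ii) holds.
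Conversely, these finitely many families exhaust the sets $\Irr_{M,\omega_{\mu_s}}(G)$, and
distinct standard modules have distinct characters. Since $[0,1]$ is connected, a path that
satisfies (ii) stays in one family.

In \cite{ABPS} the condition on the path is also worded as constancy of the R-group of
$\omega_{\mu_s}$. If this is understood to permit more paths, one may substitute it for (i)
throughout. We only use that paths with constant stabilizer are permitted, and that permitted
paths can be concatenated.

In this section and the next we work with the convex set
\[
D_\epsilon = \{ z \in \C : \mathrm{Re}\, z > 0 \} \cup \{ it : 0 < t < \epsilon \} .
\]

\begin{lem}\label{lem:twist} \
\enuma{
\item If $\Pi = \pi \otimes \chi_{i\eta + \lambda}$ is a well-defined twist, then
$\Pi (t) = \pi \otimes \chi_{i\eta + it\lambda}$ is a well-defined twist for small $t$.
\item Every $\Pi \in \Irr (G)$ is a well-defined twist of a tempered representation.
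}
\end{lem}
\begin{proof}
Let $\Pi = J(\lambda,\tau) \in \Irr_{M,\omega_{i\eta + \lambda}}(G)$, with $\tau$ as at the start
of this section. Take $\epsilon$ so small that $\Pi (t)$ is irreducible for $0 < t < \epsilon$.
For $z = x + it \in D_\epsilon$ put
\[
\Pi_z = J(x\lambda, \tau_{it\lambda}) \text{ if } x > 0, \qquad \Pi_z = \Pi (t) \text{ if } x = 0 .
\]
Then $\Pi_1 = \Pi$ and $\Pi_z \in \Irr_{M,\omega_{i\eta + z\lambda}}(G)$; for $x = 0$ this follows
from induction in stages. We claim that, after shrinking $\epsilon$, the pairs
$(i\eta + z\lambda,\Pi_z)$ form a twisting path when $z$ runs through any segment in $D_\epsilon$.

For every $z \in D_\epsilon$ the standard module of $\Pi_z$ is $I_{Q_\lambda}^G (\tau_{z\lambda})$.
Its character is continuous in $z$, as one sees in the compact picture. This gives (ii).

For (i), let $w \in N_G (M) / M$. If $w\lambda = \lambda$, then $w$ fixes
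$\omega_{i\eta + z\lambda}$ if and only if it fixes $\omega_{i\eta}$, whatever $z$ is.
If $w\lambda \neq \lambda$ and $w$ fixes $\omega_{i\eta + z\lambda}$, then
$\chi_{z(\lambda - w\lambda)} = (w \cdot \zeta) \zeta^{-1}$ on $A_M$, where $\zeta$ is the
unitary central character of $\omega_{i\eta}$. By \eqref{eq:discrete} no such $z$ lies in
$D_\epsilon$ once $\epsilon$ is small. This proves the claim.

(a) Prolong the given twisting path by the segment from $z = 1$ to $z = it$.

(b) The segment from $z = it$ to $z = 1$ shows that $\Pi = \Pi (t) \otimes \chi_{(1-it)\lambda}$,
with respect to the square-integrable representation $\omega_{i\eta + it\lambda}$ of $M$.
\end{proof}

\section{Unramified twists of Langlands parameters}
\label{sec:Lpar}

Let ${}^L G = \check G \rtimes \Gal (E/F)$, where $E/F$ is a finite Galois extension that splits
$G$. It is a complex linear algebraic group. The Weil group $\bW_F$ is generated by the inertia
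group $\mathbf I_F$ and an element $\Fr$ whose norm $|\Fr|$ is the cardinality $q$ of the
residue field. A Langlands parameter is a continuous homomorphism
\[
\phi : \bW_F \times \SL_2 (\C) \to {}^L G
\]
over $\Gal (E/F)$, which is algebraic on $\SL_2 (\C)$ and maps $\bW_F$ to semisimple elements.
It is bounded if $\phi (\bW_F)$ is relatively compact. It is relevant for $G$ if every parabolic
subgroup of ${}^L G$ that contains its image corresponds to a parabolic $F$-subgroup
\cite[\S 3]{Bor}. We write $\Psi (G)$ for the set of relevant parameters and $\Psi_\bdd (G)$
for the subset of bounded ones.

Let $Z(\phi)$ be the centralizer of the image of $\phi$ in $\check G$. Following
\cite[\S 3]{ABPS}, $\cS_\phi$ is the component group of the inverse image of $Z(\phi)$ in the
simply connected cover of the derived group of $\check G$. The group $\check G$ acts by
conjugation on the pairs $(\phi,\rho)$ with $\rho \in \Irr (\cS_\phi)$. We denote the orbit of
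$(\phi,\rho)$ by $[\phi,\rho]$. Then $\Phi^e (G)$ and $\Phi^e_\bdd (G)$ are the sets of orbits
with $\phi \in \Psi (G)$ and $\phi \in \Psi_\bdd (G)$, respectively.

For each Levi subgroup $M$ we fix an embedding ${}^L M \subset {}^L G$ in the canonical
conjugacy class. The groups $Z(\phi)$ and $\cS_\phi$ are always taken with respect to $G$, also
when $\phi \in \Psi (M)$. The elements of $X^* (M)$ are the Galois-invariant cocharacters of the
centre of $\check M$. Hence $\mf a_{M,\C}^*$ is the Lie algebra of the centre of ${}^L M$, and
the elements of $\mf a_M^*$ act diagonalizably, with real eigenvalues, in any algebraic
representation of ${}^L G$. The cocycle that corresponds to $\chi_\mu$ \cite[\S 10.2]{Bor} is
\[
\hat\chi_\mu (w) = \exp \big( \log |w| \cdot \mu \big) , \qquad w \in \bW_F .
\]
For $\phi \in \Psi (M)$ we abbreviate $\phi_\mu = \phi \hat\chi_\mu$. This belongs to $\Psi (M)$,
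since the centre of $\check M$ lies in every parabolic subgroup of ${}^L M$. If $\phi$ is
bounded and $\mu \in i \mf a_M^*$, then $\phi_\mu$ is bounded.

\begin{prop}\label{prop:par}
Let $M,M'$ be Levi subgroups, $\phi \in \Psi_\bdd (M)$, $\phi' \in \Psi_\bdd (M')$,
$\lambda \in \mf a_M^*$ and $\lambda' \in \mf a_{M'}^*$. If $\epsilon$ is small enough,
none of the following depends on $z \in D_\epsilon$:
\enuma{
\item the set of $g \in \check G$ with $g \phi_{z\lambda} g^{-1} = \phi'_{z\lambda'}$;
\item the groups $Z(\phi_{z\lambda})$ and $\cS_{\phi_{z\lambda}}$;
\item whether $[\phi_{z\lambda},\rho] = [\phi'_{z\lambda'},\rho']$, for given
$\rho \in \Irr (\cS_{\phi_\lambda})$ and $\rho' \in \Irr (\cS_{\phi'_{\lambda'}})$;
\item whether $\phi_{z\lambda}$ is relevant for $G$.
}
\end{prop}
\begin{proof}
On $\mathbf I_F \times \SL_2 (\C)$ the parameters do not depend on $z$, so only the images of
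$\Fr$ matter. Choose a faithful algebraic representation $V$ of ${}^L G$ that has the adjoint
representation as a summand. On $V$ the operators $\phi (\Fr)$ and $\lambda$ commute and are
diagonalizable. The eigenvalues of the first have modulus 1, and those of the second are real.
The same holds for $\phi' (\Fr)$ and $\lambda'$. Let $\Sigma \subset S^1 \times \R$ be the finite
set of all joint eigenvalues of these two pairs. On the joint eigenspace for $(u,m) \in \Sigma$,
the element $\phi_{z\lambda}(\Fr)$, respectively $\phi'_{z\lambda'}(\Fr)$, acts by the scalar
\[
e_z (u,m) = u \, q^{zm} .
\]
If two distinct points $(u,m),(u',m') \in \Sigma$ have the same image under $e_z$, then
$m \neq m'$ and $q^{z(m-m')} = u'/u$. This confines $z$ to a closed discrete subset of $i\R$.
So for small $\epsilon$ the function $e_z$ is injective on $\Sigma$ for every $z \in D_\epsilon$.

Let $y,z \in D_\epsilon$. By Lagrange interpolation there is a polynomial $p$ with
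$e_y = p \circ e_z$ on $\Sigma$. Then
\begin{equation}\label{eq:poly}
\phi_{y\lambda}(\Fr) = p \big( \phi_{z\lambda}(\Fr) \big) \quad \text{and} \quad
\phi'_{y\lambda'}(\Fr) = p \big( \phi'_{z\lambda'}(\Fr) \big)
\end{equation}
as operators on $V$. Hence any $g$ that conjugates $\phi_{z\lambda}$ to $\phi'_{z\lambda'}$ also
conjugates $\phi_{y\lambda}$ to $\phi'_{y\lambda'}$. As $y$ and $z$ are arbitrary, this proves (a).
Part (b) is the case $(\phi',\lambda') = (\phi,\lambda)$, and (c) follows from (a) and (b).

A parabolic subgroup of ${}^L G$ is the stabilizer of its Lie algebra, a subspace of
$\Lie (\check G) \subset V$. By \eqref{eq:poly}, if it contains $\phi_{z\lambda}(\Fr)$, then it
contains $\phi_{y\lambda}(\Fr)$. This proves (d).
\end{proof}

\begin{example}
{\rm
The point $z = 0$ has to be left out on both sides. Let $G = \SL_2 (F)$, let $\xi$ be a character
of $F^\times$ of order two and let $s > 0$. Let $\Pi$ be the Langlands quotient of the principal
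series induced from $\xi |\cdot|^s$. Then $\Pi (t)$ is induced from $\xi |\cdot|^{ist}$. It is
irreducible for small $t > 0$, whereas the representation induced from $\xi$ has two summands.
The corresponding parameters are $w \mapsto \mathrm{diag}(\xi (w) |w|^{sz},1) \in \PGL_2 (\C)$.
Their centralizer is the diagonal torus for $z \in D_\epsilon$ with $\epsilon$ small, but it is
the normalizer of that torus for $z = 0$.
}
\end{example}

\section{Extension of a tempered local Langlands correspondence}
\label{sec:LLC}

We can now state and prove \cite[Theorem 4.2]{ABPS}. Its hypotheses involve canonical
isomorphisms $\alpha_\mu : \cS_{\phi_\pi} \to \cS_{\phi_\pi \hat\chi_\mu}$ for the well-defined
unitary twists $\pi \otimes \chi_\mu$. Of the word ``canonical'' we use only the following
consequence.
\begin{itemize}
\item[(C)] The isomorphism $\alpha_\mu$ is constant on any segment in $i \mf a_M^*$ along which
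$\pi \otimes \chi_\mu$ is well-defined and the group $Z(\phi_\pi \hat\chi_\mu)$ is constant.
\end{itemize}
In other words, $\alpha_\mu$ does not jump while the groups that it connects stay literally the
same. The proof in \cite{ABPS} relies on this too, when it attaches a single enhancement to each
family of parameters with constant centralizer.

\begin{thm}\label{thm:main}
Let $LL_G^t : \Irr^t (G) \to \Phi^e_\bdd (G)$ be an injective map. Assume that for all
$M,\omega$ as in Section \ref{sec:twist} and all $\pi \in \Irr_{M,\omega}(G)$, the class
$LL_G^t (\pi)$ has a representative $(\phi_\pi,\rho_\pi)$ with $\phi_\pi \in \Psi_\bdd (M)$,
such that the following hold whenever $\chi_\mu \in X_\nr (M)$ is unitary and
$\pi \otimes \chi_\mu$ is well-defined:
\begin{enumerate}
\item there is a canonical isomorphism
$\alpha_\mu : \cS_{\phi_\pi} \to \cS_{\phi_\pi \hat\chi_\mu}$;
\item $LL_G^t (\pi \otimes \chi_\mu) = [\phi_\pi \hat\chi_\mu, \rho_\pi \circ \alpha_\mu^{-1}]$.
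\end{enumerate}
Then $LL_G^t$ extends canonically to an injection
\[
LL_G : \Irr (G) \to \Phi^e (G)
\]
that satisfies \textup{(1)} and \textup{(2)} for all $\chi_\mu \in X_\nr (M)$ for which
$\pi \otimes \chi_\mu$ is well-defined.
\end{thm}
\begin{proof}
Consider a well-defined twist $\Pi = \pi \otimes \chi_\mu$ with $\mu = i\eta + \lambda$.
The parameter $\phi = \phi_\pi \hat\chi_{i\eta}$ is bounded, and
$\phi_\lambda = \phi_\pi \hat\chi_\mu$. For small $t$, Lemma \ref{lem:twist}.a and
Proposition \ref{prop:par}.b give
\[
\Pi (t) = \pi \otimes \chi_{i\eta + it\lambda} \quad \text{and} \quad
Z(\phi_{it\lambda}) = Z(\phi_\lambda) .
\]
So by (C), $\alpha_{i\eta + it\lambda}$ is one and the same isomorphism
$\cS_{\phi_\pi} \to \cS_{\phi_\lambda}$ for all small $t$. We call it $\alpha_\mu$; for
$\lambda = 0$ it is the given isomorphism. With $\rho = \rho_\pi \circ \alpha_\mu^{-1}$,
hypothesis (2) says that
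\begin{equation}\label{eq:germ}
LL_G^t (\Pi (t)) = [\phi_{it\lambda},\rho] \quad \text{for small } t .
\end{equation}
In particular $\phi_{it\lambda}$ is relevant for $G$, and by Proposition \ref{prop:par}.d
so is $\phi_\lambda$. We wish to define
\begin{equation}\label{eq:def}
LL_G (\Pi) = [\phi_\lambda,\rho] \in \Phi^e (G) .
\end{equation}
By Lemma \ref{lem:twist}.b, every $\Pi \in \Irr (G)$ admits at least one triple
$(\phi,\lambda,\rho)$ that satisfies \eqref{eq:germ}.

Let $\Pi,\Pi' \in \Irr (G)$, and let $(\phi,\lambda,\rho)$ and $(\phi',\lambda',\rho')$ be any
triples that satisfy \eqref{eq:germ} for them, with $\phi,\phi'$ bounded parameters for Levi
subgroups $M,M'$ and $\lambda \in \mf a_M^*$, $\lambda' \in \mf a_{M'}^*$. For small $t$ we have
\[
\begin{array}{rcll}
\Pi \cong \Pi' & \Longleftrightarrow & \Pi (t) \cong \Pi' (t) &
\text{by Proposition \ref{prop:curve},} \\[1mm]
& \Longleftrightarrow & [\phi_{it\lambda},\rho] = [\phi'_{it\lambda'},\rho'] \quad &
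\text{since } LL_G^t \text{ is injective,} \\[1mm]
& \Longleftrightarrow & [\phi_\lambda,\rho] = [\phi'_{\lambda'},\rho'] &
\text{by Proposition \ref{prop:par}.c.}
\end{array}
\]
Read downwards, this shows that \eqref{eq:def} does not depend on the triple. Thus $LL_G$ is
well-defined. It is canonical, because the rule \eqref{eq:germ}--\eqref{eq:def} determines
$LL_G (\Pi)$ from $\Pi$ and $LL_G^t$ alone. Read upwards, the equivalences show that $LL_G$ is
injective.

If $\Pi$ is tempered, we may take $\pi = \Pi$ and $\mu = 0$. Then $\Pi (t) = \Pi$, and
\eqref{eq:germ} becomes $LL_G^t (\Pi) = LL_G (\Pi)$. Finally, the first paragraph of the proof
establishes (1) and (2) for $LL_G$ and every well-defined twist.
\end{proof}

For non-unitary $\chi_\mu$, the isomorphism $\alpha_\mu$ obtained above is one of the given
isomorphisms, between the very same groups. It is therefore canonical in whichever sense they
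are. For instance, if the given $\alpha_\mu$ depend on $\mu$ only through
$Z(\phi_\pi \hat\chi_\mu)$, then so do the new ones.

There is also no other way to proceed. Suppose that some extension of $LL_G^t$ satisfies (1)
and (2), with isomorphisms that extend the given ones and obey (C) on all segments in
$\mf a_{M,\C}^*$. Along the segment from $i\eta + it\lambda$ to $i\eta + \lambda$ the twist is
well-defined and the centralizer is constant, by the proof of Lemma \ref{lem:twist} and
Proposition \ref{prop:par}.b. Hence that extension is given by \eqref{eq:def}, and equals $LL_G$.

\end{document}
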